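\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\title[Finitistic dimension for commutative rings and schemes]{The finitistic dimension of perfect complexes over commutative rings and schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\add}{\operatorname{add}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\findim}{\operatorname{fin{.}dim}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
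\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\lto}{\longrightarrow}

\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\OO{\mathcal O}
\def\T{\mathcal T}
\def\bfD{\mathbf D}
\def\bbP{\mathbb P}
\def\bbQ{\mathbb Q}
\def\bbZ{\mathbb Z}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\La{\Lambda}
\def\Si{\Sigma}

\begin{document}

\begin{abstract}
For a commutative noetherian ring, Krause's finitistic dimension of the category of perfect complexes is shown to equal the small finitistic dimension of the ring. The same holds for every commutative local ring of prime characteristic. Krause's finiteness criterion is extended from rings to separated quasi-excellent schemes, and a noetherian curve is constructed for which it fails.
\end{abstract}


\maketitle

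\section{Introduction}

Krause has attached to each triangulated category $\T$ a number $\findim\T$, modelled on the small finitistic dimension of a ring \cite{Kr2023}. His main theorem says that for every ring $A$ one has $\findim\Perf(A)\le\findim A$, and that both sides are finite as soon as one of them is. The bound in the reverse direction depends on the choice of a generator, so it gives no information about the value of $\findim\Perf(A)$. Two questions remain: what is this value, and does the finiteness criterion hold for schemes?

Subsequent work has gone in other directions. Yang extends the inequality to categories with a compact silting generator, and the criterion to those with a tilting generator \cite{Ya2026}. A different finitistic dimension is studied in \cite{BCMPZ2024,CCZ2026}; that one is finite for the perfect complexes on any noetherian scheme of finite Krull dimension. Closest to our first question is Letz's lower bound for Rouquier's dimension in terms of depth \cite{Le2025}, and we make use of her construction. Some computations of finitistic dimensions by Letz are acknowledged in \cite{Kr2023}; we have not seen them.

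In this note we address both questions. We prove that
\[\findim\Perf(A)=\findim A\]
for every commutative noetherian ring, and also for every commutative local ring of prime characteristic, without any finiteness assumption. For the remaining commutative rings of prime characteristic the two numbers differ by at most one. For an arbitrary commutative ring we bound $\findim A$ by a function of $\findim\Perf(A)$ alone, but we do not know whether equality always holds. All this is Theorem~\ref{th:ring}.

For a noetherian scheme $X$ let $\findim X$ be the supremum of the small finitistic dimensions of its local rings at closed points. We show in Theorem~\ref{th:scheme} that
\[\findim\Perf(X)<\infty\;\;\iff\;\;\findim X<\infty\;\;\iff\;\;\dim X<\infty\]
when $X$ is separated and quasi-excellent, and that the first condition implies the second for every noetherian scheme. Since Krause's theorem holds for all rings, one would expect the first equivalence for all noetherian schemes. This is false. Theorem~\ref{th:curve} provides a separated integral noetherian scheme of dimension one with $\findim\Perf(X)=\infty$. In particular, the notions of finite finitistic dimension from \cite{Kr2023} and \cite{BCMPZ2024} already differ for curves.

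\section{Finitistic generators and ghosts}

Let $G$ be an object of a triangulated category $\T$ with suspension $\Si$. For classes of objects $\mathcal U,\mathcal V$ we write $\mathcal U*\mathcal V$ for the class of middle terms of exact triangles $U\to W\to V\to\Si U$ with $U\in\mathcal U$ and $V\in\mathcal V$. This operation is associative. Put $\thick^0(G)=0$ and
\[\thick^1(G)=\add\{\Si^iG\mid i\in\bbZ\},\qquad
\thick^n(G)=\add\bigl(\thick^{n-1}(G)*\thick^1(G)\bigr).\]
If $G\in\thick^q(H)$, then $\thick^n(G)\subseteq\thick^{nq}(H)$.

The following notions are from \cite{Kr2023}. An object $Y$ belongs to $\hom^n(G)$ if the graded group $\Hom^*(G,Y)=\bigoplus_i\Hom(G,\Si^iY)$ is concentrated in $n$ consecutive degrees. One calls $G$ a \emph{finitistic generator} if
\[\T=\bigcup_{n\ge0}\hom^n(G)\qquad\text{and}\qquad\hom^n(G)\subseteq\thick^n(G)\quad\text{for all }n\ge0.\]
The \emph{amplitude} $\amp(G)$ is the supremum of all $|i|$ with $\Hom(G,\Si^iG)\neq0$. The least amplitude of a finitistic generator is $\findim\T$, and this is $\infty$ when there is none. For a ring $A$, the number $\findim A$ is the supremum of the projective dimensions of the modules having a finite resolution by finitely generated projectives.

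A morphism $\phi$ is a \emph{$G$-ghost} if $\Hom^*(G,\phi)=0$. All our lower bounds come from the \emph{ghost lemma} \cite[Lemma~4.11]{Ro2008}: if $\phi$ is a composite of $n$ $G$-ghosts, then $\Hom(Y,\phi)=0$ for all $Y\in\thick^n(G)$. We record two standard sources of such composites.

\begin{lem}\label{le:inj}
Let $B$ be a ring, $M$ a $B$-module, and $Y$ a complex with $H^i(Y)=0$ for $i<0$. For $d\ge1$, every morphism $Y\to\Si^dM$ in $\bfD(B)$ is a composite of $d$ $B$-ghosts.
\end{lem}
\begin{proof}
Choose exact sequences $0\to M_j\to E_j\to M_{j+1}\to0$ with $M_0=M$ and $E_j$ injective. As $\Hom(Y,\Si^iE_j)=0$ for $i>0$, the morphism factors through the chain of connecting morphisms $M_d\to\Si M_{d-1}\to\cdots\to\Si^dM_0$. Each of these vanishes on cohomology.
\end{proof}

\begin{lem}\label{le:split}
Let $G$ be a compact object in a triangulated category with coproducts, and let $N'\to N\to N''\xrightarrow{\omega}\Si N'$ be an exact triangle. If $\Hom^*(G,N)\to\Hom^*(G,N'')$ is a split epimorphism of graded $\End^*(G)$-modules, then $\omega$ is a composite of two $G$-ghosts.
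\end{lem}
\begin{proof}
Let $\sigma$ be a section. Choose an exact triangle $\Omega\to Q\xrightarrow{q}N''\xrightarrow{\phi}\Si\Omega$ such that $Q$ is a coproduct of shifts of $G$ and $\Hom^*(G,q)$ is surjective. Then $\phi$ is a ghost. The module $\Hom^*(G,Q)$ is free, so $q$ has a lift $Q\to N$ inducing $\sigma\circ\Hom^*(G,q)$. Completing this to a morphism of triangles gives $\psi\colon\Omega\to N'$ with $\omega=\Si\psi\circ\phi$. The composite $\Omega\to N'\to N$ is a ghost by construction, and $\Hom^*(G,N')\to\Hom^*(G,N)$ is injective. Thus $\psi$ is a ghost.
\end{proof}

\section{The finitistic dimension of a commutative ring}

\begin{thm}\label{th:ring}
Let $A\neq0$ be a commutative ring and $a=\findim\Perf(A)$.
\begin{enumerate}
\item If $A$ is noetherian, or local of prime characteristic, then $\findim A=a$.
\item If $A$ has prime characteristic, then $a\le\findim A\le a+1$.
\item In all cases $a\le\findim A\le a^2+3a+1$.
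\end{enumerate}
\end{thm}

The proof needs three lemmas. The first converts the amplitude of a generator into a bound on its length. This bound is only local, and so we will have to control the support of our test objects.

\begin{lem}\label{le:length}
Let $G\in\Perf(A)$ with $\amp(G)\le a$, and let $\fm$ be a maximal ideal. There is $g\notin\fm$ such that $G_g$ is isomorphic to a complex of finite free $A_g$-modules lying in $a+1$ consecutive degrees. If the cohomology of $Y\in\Perf(A)$ lies in $n$ consecutive degrees and is annihilated by an element of $1+gA$, then $Y\in\hom^{a+n}(G)$.
\end{lem}
\begin{proof}
Let $F$ be a minimal free complex representing $G_\fm$. If $F\ne0$, let $u\le v$ be the extreme degrees of its non-zero terms. Every map $F^u\to F^v$ defines a chain map $F\to\Si^{v-u}F$, and the null-homotopic ones vanish modulo $\fm$. Hence $\Hom(G,\Si^{v-u}G)_\fm\neq0$, so $v-u\le a$. Both $F$ and the isomorphism $F\cong G_\fm$ are defined over some $A_g$. For $Y$ as in the statement we have $Y\cong Y_g$. Thus $\Hom^*(G,Y)\cong\Hom^*(G_g,Y_g)$, and this lies in $a+n$ consecutive degrees.
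\end{proof}

For an ideal $I=(x_1,\ldots,x_n)$ of $A$ and an $A$-module $B$, let $K^\bullet(x;B)$ be the cohomological Koszul complex, with cohomology $H^*(x;B)$. Set
\[\grade(I,B)=\inf\{i\mid H^i(x;B)\neq0\}.\]
This is also the first degree in which the \v Cech cohomology of $B$ with respect to $x$ is non-zero. It depends only on the radical of $I$ and does not decrease when $I$ is enlarged; see \cite[\S2]{HM2007}. The next lemma is a piece of the exactness criterion for finite free resolutions \cite{No1976}.

\begin{lem}\label{le:grade}
If $d$ is an integer with $1\le d\le\findim A$, then there is a finitely generated ideal $I\ne A$ with $\grade(I,A)\ge d$.
\end{lem}
\begin{proof}
Passing to a syzygy, we find a module $M$ of projective dimension $d$ with a resolution $P_d\to\cdots\to P_0$ by finitely generated projectives. Then $C=\Ext^d(M,A)$ is finitely presented and non-zero. Let $I=(x)$ be its zeroth Fitting ideal, and suppose that $j=\grade(I,A)<d$. With $T=H^j(x;A)$ we obtain
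\[0=H^{j-d}(x;M)\cong\Ker(P_d\otimes T\to P_{d-1}\otimes T)\cong\Hom(C,T).\]
However, $T$ contains a module $A/J\neq0$ with $I\subseteq J$, and $\Hom(C,A/J)\neq0$ by McCoy's theorem on homogeneous linear equations. This is a contradiction.
\end{proof}

The third lemma replaces the noetherian hypothesis. Its proof borrows the idea of a minimal seed from \cite{Di2007} and the flat ideals of perfect rings from \cite{AH1997}.

\begin{lem}\label{le:perfect}
Let $A$ have prime characteristic $p$, let $G\in\Perf(A)$, and let $I\neq A$ be a finitely generated ideal with $\grade(I,A)\ge d$. There are a commutative $A$-algebra $B$ with $\grade(I,B)\ge d$ and an element $c\in B$ such that
\begin{enumerate}
\item $c\phi$ is a $(G\otimes_AB)$-ghost for every $B$-ghost $\phi$ in $\bfD(B)$, and
\item no power of $c$ belongs to $\bigcap_NI^NB$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the class of commutative $A$-algebras $B$ with bijective Frobenius map such that $IB\neq B$ and $\grade(I,B)\ge d$. It contains the colimit of $A$ along the Frobenius map, because \v Cech cohomology commutes with filtered colimits and depends only on radicals.

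Let $A_0\subseteq A$ be a finitely generated subring over which $G$ is defined as a perfect complex. As $A_0$ is noetherian, we can choose $B$ in our class such that the kernel of $A_0\to B$ is maximal. The image $A_1$ of $A_0$ in $B$ is a non-zero reduced ring, so its localisation at a minimal prime is a field. Over this field our complex is a finite sum of shifts of the field. Clearing denominators, we find $0\neq c\in A_1$ such that multiplication by $c$ on $G\otimes_AB$ factors through a finite sum of shifts of $B$. This gives (1).

Suppose that (2) fails. Then $c^{q_0}\in\bigcap_NI^NB$ for some power $q_0$ of $p$. Write $I=(x_1,\ldots,x_n)$. For each power $q$ of $p$ we have $c^{q_0}\in(x_1^{q_0q},\ldots,x_n^{q_0q})B$, and therefore $c^{1/q}\in IB$. Let $J=\bigcup_qc^{1/q}B$. The maps $c^{1/q}\colon B\to J$ induce an isomorphism
\[\operatorname{colim}\bigl(B\xrightarrow{c^{1-1/p}}B\xrightarrow{c^{1/p-1/p^2}}B\lto\cdots\bigr)\cong J,\]
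since $bc^{1/q}=0$ implies $bc^{1/pq}=0$ in the reduced ring $B$. The transition maps are multiplications by elements of $IB$, so they vanish on Koszul cohomology. Thus $H^*(x;J)=0$ and $H^*(x;B/J)\cong H^*(x;B)$. The Frobenius map of $B/J$ is bijective and $J\subseteq IB$, so $B/J$ belongs to our class. As $c\in J$, this contradicts the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
The inequality $a\le\findim A$ is part of \cite[Theorem~3.1]{Kr2023}. So we may assume $a<\infty$, and we fix a finitistic generator $G$ of amplitude $a$.

Suppose first that $A$ is noetherian. By the Auslander--Buchsbaum formula it suffices to show $d\le a$ whenever $d=\depth A_\fm\ge1$ for a maximal ideal $\fm$. Take $g$ as in Lemma~\ref{le:length} and $f\in\fm\cap(1+gA)$. The ideal $fA+g\fm$ equals $\fm$, so it is not contained in the union of the associated primes of $A$. By prime avoidance for cosets \cite[Theorem~124]{Ka1974} there is a non-zerodivisor $x_1\in f+g\fm$. Note that $x_1\in\fm\cap(1+gA)$. Extend it to a regular sequence $x_1,\ldots,x_d$ in $\fm$.

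Now we follow \cite[\S2]{Le2025}, which builds on \cite{BIKO2010}. We choose exponents $n_j\ge1$ inductively and set $M_j=A/(x_1^{n_1},\ldots,x_j^{n_j})$. Take $n_j$ so large that $x_j^{n_j-1}$ annihilates all $x_j$-power torsion in the noetherian module $\Hom^*(G,M_{j-1})$. Let $\delta_j\colon M_j\to\Si M_{j-1}$ be the class of
\[0\lto M_{j-1}\xrightarrow{x_j^{n_j}}M_{j-1}\lto M_j\lto0.\]
Then $x_j^{n_j-1}\delta_j$ is a $G$-ghost. The composite of these $d$ ghosts corresponds, up to sign, to the non-zero element $\prod_jx_j^{n_j-1}$ of $\Ext^d(M_d,A)\cong M_d$. Hence $M_d\notin\thick^d(G)$. On the other hand, $M_d$ is a perfect complex annihilated by $x_1^{n_1}\in1+gA$, so
\[M_d\in\hom^{a+1}(G)\subseteq\thick^{a+1}(G)\]
by Lemma~\ref{le:length}. It follows that $d\le a$.

Next let $A$ be arbitrary, and let $d$ be an integer with $1\le d\le\findim A$. Choose $I=(x_1,\ldots,x_n)$ as in Lemma~\ref{le:grade}, a maximal ideal $\fm\supseteq I$, and $g$ as in Lemma~\ref{le:length}. After enlarging $I$ inside $\fm$ we may assume $x_1\in1+gA$. For $N\ge1$ write $x^N=(x_1^N,\ldots,x_n^N)$, and consider the complex
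\[Y_N\colon\quad K^0(x^N;A)\lto K^1(x^N;A)\lto\cdots\lto K^d(x^N;A)\]
placed in degrees $-d,\ldots,0$. Its cohomology is concentrated in degree zero. Define $Y'_N$ by an exact triangle
\[Y'_N\lto Y_N\xrightarrow{x_1^N}Y_N\lto\Si Y'_N.\]
Lemma~\ref{le:length} yields $Y'_N\in\thick^{a+2}(G)$. If $A$ is local, then $0\in1+gA$, and the lemma also yields $Y_N\in\thick^{a+1}(G)$.

Let $B$ be a commutative $A$-algebra with $\grade(I,B)\ge d$. The projection $\xi\colon Y_N\otimes B\to\Si^dB$ onto the leftmost term corresponds to $1$ under the isomorphism
\[\Hom(Y_N\otimes B,\Si^dB)\cong B/(x^N)B.\]
This module is annihilated by $x_1^N$, so it embeds into $\Hom(Y'_N\otimes B,\Si^dB)$. Thus $\xi$ and its restriction $\xi'$ to $Y'_N\otimes B$ both have annihilator $(x^N)B$. Their sources have no cohomology in negative degrees, so each of them is a composite of $d$ $B$-ghosts by Lemma~\ref{le:inj}.

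Take $B=A_\fm$. Then $\xi'\neq0$, so $(Y'_N)_\fm\notin\thick^d(A_\fm)$. Since $G_\fm\in\thick^{a+1}(A_\fm)$, we get $d<(a+1)(a+2)$. This proves (3).

In prime characteristic take $B$ and $c$ from Lemma~\ref{le:perfect}, and choose $N$ with $c^d\notin I^NB$. Then $c^d\xi$ and $c^d\xi'$ are non-zero composites of $d$ $(G\otimes B)$-ghosts. Hence neither $Y_N$ nor $Y'_N$ belongs to $\thick^d(G)$. We conclude that $d\le a+1$, and that $d\le a$ when $A$ is local.
\end{proof}

\begin{rem}
For non-commutative rings no function of $\findim\Perf(A)$ bounds $\findim A$. Let $A$ be the path algebra of a linearly oriented quiver of type $A_n$ modulo the square of its radical. Then $\findim A=n-1$. But $A$ is derived equivalent to the path algebra itself, so $\findim\Perf(A)\le1$.
\end{rem}

\section{The finitistic dimension of a scheme}

Let $X$ be a noetherian scheme and set
\[\findim X:=\sup\{\findim\OO_{X,x}\mid x\in X\text{ closed}\}=\sup\{\depth\OO_{X,x}\mid x\in X\text{ closed}\}.\]
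For $X=\Spec A$ this equals $\findim A$. We write $\D=\bfD^{\mathrm b}(\coh X)$ and use the standard t-structure. An object $E$ is a \emph{strong generator} of $\D$ if $\D=\thick^m(E)$ for some $m$.

\begin{thm}\label{th:scheme}
For every noetherian scheme $X$ we have
\[\findim\Perf(X)<\infty\;\;\implies\;\;\findim X<\infty.\]
The converse holds in each of the following cases:
\begin{enumerate}
\item $X$ is quasi-affine,
\item $\bfD^{\mathrm b}(\coh X)$ has a strong generator,
\item $X$ is separated and quasi-excellent.
\end{enumerate}
In the last case both conditions are equivalent to $\dim X<\infty$.
\end{thm}

We use some known facts about perfect complexes. There is an object $G_0$ such that $\Perf(X)$ is the thick subcategory generated by $G_0$; see \cite[Theorem~3.1.1]{BV2003}. Moreover, there is an integer $c\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] For $F\in\D^{\le0}$ and $n\ge1$ there is a morphism $P\to F$ with cone in $\D^{\le-n}$ such that $P$ is perfect of Tor-amplitude in $[-n-c,0]$.
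\item[(b)] If $P$ is perfect of Tor-amplitude in $[-n,\infty)$, then $\Hom(P,\D^{\le-n-c})=0$.
\item[(c)] If $F\in\D$ and $\Hom^*(G_0,F)$ lies in degrees $[u,v]$, then the cohomology sheaves of $F$ lie in degrees $[u-c,v+c]$.
\end{enumerate}
The approximations in (a) exist by \cite[Theorem~4.1]{LN2007}. The uniform bound is obtained by applying \cite[\S2]{Ne2018} to $\bfD_{\mathrm{qc}}(X)$, which is weakly approximable by \cite[Theorem~3.2]{Ne2022}. Property (b) holds because $X$ has finite cohomological dimension for quasi-coherent sheaves. In (c) the upper bound is \cite[Theorem~4.2]{LN2007}. The lower bound holds because the t-structure generated by $G_0$ is equivalent to the standard one \cite[Theorem~3.2]{Ne2022}.

The difficulty in constructing a finitistic generator is that only one cone may be spent for each cohomological degree. The next lemma says that it is enough to achieve this on average.

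\begin{lem}\label{le:criterion}
Suppose that $\findim X<\infty$. If there are $H\in\Perf(X)$ and $m\ge1$ such that
\[\D^{\le0}\subseteq\add\bigl(\thick^m(H)*\D^{\le-m}\bigr),\]
then $\Perf(X)$ has a finitistic generator.
\end{lem}
\begin{proof}
Since $\mathcal U*\add\mathcal V\subseteq\add(\mathcal U*\mathcal V)$ when $\mathcal V$ is closed under finite sums, induction gives
\[\D^{\le0}\subseteq\add\bigl(\thick^{km}(H)*\D^{\le-km}\bigr)\qquad\text{for all }k\ge1.\]
Let $d=\findim X$ and $e=3c+d$. Consider a perfect complex $Y\in\hom^p(G_0)$ with $p\ge1$. By (c) we may assume after a shift that its cohomology lies in degrees $[-p-2c,0]$. At a closed point, the terms of degree at most $-p-2c$ of a minimal free complex for $Y$ form a finite minimal resolution of a module, so this resolution has length at most $d$. Thus $Y$ has Tor-amplitude in $[-p-2c-d,0]$, and (b) gives $\Hom(Y,\D^{\le-p-e})=0$.

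Take the least $k$ with $km\ge p+e$. A split monomorphism from $Y$ to an object of $\thick^{km}(H)*\D^{\le-km}$ then factors through an object of $\thick^{km}(H)$. With $s=e+m$ we have shown that
\[\hom^p(G_0)\subseteq\thick^{p+s}(H).\]
Now put $G=H\oplus G_0\oplus\Si^sG_0$. A non-zero object of $\hom^n(G)$ satisfies $n>s$ and lies in $\hom^{n-s}(G_0)$, hence in $\thick^n(G)$. Also, $\Hom^*(G,Y)$ is bounded for every perfect $Y$. So $G$ is a finitistic generator.
\end{proof}

A strong generator builds all objects with a fixed number of cones, but on a singular scheme it is not perfect. We replace it by a perfect complex which does the same job in any prescribed range of degrees. Related approximation arguments appear in \cite{LO2024,Ne2021}.

\begin{lem}\label{le:approx}
Let $E\in\D$ and $j\ge0$, and let $u\le v$ be integers. There is $H\in\Perf(X)$ such that every morphism $F\to Z$ with $F\in\D^{\le v}$ and $Z\in\thick^j(E)$ factors through an object of $\thick^j(H)*\D^{\le u}$.
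\end{lem}
\begin{proof}
We use induction on $j$, for all $u$ and $v$ at once. The case $j=0$ is trivial, so let $j>0$. We may assume that the cohomology of $E$ lies in degrees $[-w,0]$ with $w\ge 0$. Set
\[E_1=\bigoplus_{u<i\le v+w}\Si^{-i}E.\]
By (a) and (b) there are a morphism $H''\to E_1$ with $H''$ perfect and cone in $\D^{\le u}$, and an integer $u'\le u$ with $\Hom(H'',\D^{\le u'})=0$. Let $H'$ be given by the induction hypothesis for $j-1$ and the pair $u'\le v+w+1$. We claim that $H=H'\oplus H''$ has the required property.

Adding a summand to $Z$, we may assume there is an exact triangle $Z'\to Z\to Z''\to\Si Z'$ with $Z'\in\thick^{j-1}(E)$ and $Z''\in\thick^1(E)$. We have $\Hom(F,\Si^{-i}E)=0$ for $i>v+w$, while $\Si^{-i}E\in\D^{\le u}$ for $i\le u$. So $F\to Z''$ factors through an object $W''=E_1^r\oplus N$ with $N\in\D^{\le u}$. Note that
\[W''\in\D^{\le v+w}\qquad\text{and}\qquad W''\in\add(H'')*\D^{\le u}.\]
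Choose an exact triangle $F'\to F\to W''\to\Si F'$. Then $F'\in\D^{\le v+w+1}$, and the composite $F'\to F\to Z$ lifts to $Z'$. This lift factors through an object $W'\in\thick^{j-1}(H')*\D^{\le u'}$.

Let $W$ be a homotopy pushout of $F\leftarrow F'\to W'$. Then $F\to Z$ factors through $W$, and there is an exact triangle $W'\to W\to W''\to\Si W'$. Hence
\[W\in\thick^{j-1}(H')*\D^{\le u'}*\add(H'')*\D^{\le u}.\]
By the choice of $u'$, all extensions in $\D^{\le u'}*\add(H'')$ split. So we may interchange the two middle factors and obtain $W\in\thick^j(H)*\D^{\le u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scheme}]
Suppose that $G$ is a finitistic generator. Let $x$ be a closed point with residue field $k(x)$ and $d=\depth\OO_{X,x}\ge1$. By (a) there is a morphism $P\to k(x)$ with cone $C\in\D^{\le-d-1}$ and $P$ perfect of Tor-amplitude in $[-d-1-c,0]$. Write $(-)^\vee$ for the derived dual with respect to $\OO_X$. The cohomology of $k(x)^\vee$ vanishes below degree $d$, and that of $C^\vee$ vanishes below degree $d+1$. Hence the cohomology of $Y=\Si^dP^\vee$ lies in degrees $[0,c+1]$.

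It follows that $Y\in\hom^p(G)\subseteq\thick^p(G)$ for an integer $p$ independent of $x$. Also, $G_x\in\thick^q(\OO_{X,x})$ for an integer $q$ independent of $x$. On the other hand,
\[\Hom(Y_x,\Si^dk(x))\cong H^0(P_x\otimes^{\mathbf L}k(x))\neq0,\]
so $Y_x\notin\thick^d(\OO_{X,x})$ by Lemma~\ref{le:inj}. Thus $d<pq$, and $\findim X$ is finite.

For the converse let $\findim X<\infty$. We verify the hypothesis of Lemma~\ref{le:criterion}.

(1) Each $F\in\D^{\le0}$ is the restriction of a complex of modules on an affine scheme containing $X$ as an open subscheme. So there is a morphism $\OO_X^r\to F$ which is surjective on the cohomology sheaf in degree zero. We can take $H=\OO_X$ and $m=1$.

(2) Let $\D=\thick^m(E)$ with $m\ge1$. Apply Lemma~\ref{le:approx} with $j=m$, $u=-m$ and $v=0$ to identity morphisms.

(3) We claim that $\dim\OO_{X,x}-\depth\OO_{X,x}$ is bounded on $X$. This is well known, and we recall the reason. By noetherian induction it suffices to find a bound on a non-empty open part of each irreducible closed subset. By quasi-excellence and generic freeness, this part can be taken to be $V(\fp)$ in an affine open $\Spec S$, where $\fp=(y_1,\ldots,y_r)$, the ring $S/\fp$ is regular, and $H^*(y;S)$ is free over $S/\fp$. For a prime $\fq\supseteq\fp$ we then have
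\[\depth S_\fq=\depth K^\bullet(y;S_\fq)\ge\depth(S/\fp)_\fq=\dim(S/\fp)_\fq\ge\dim S_\fq-r,\]
which proves the claim. Therefore $\findim X<\infty$ if and only if $\dim X<\infty$. Aoki's theorem \cite{Ao2021} says that $\D$ has a strong generator when $X$ is separated, quasi-excellent, and of finite dimension. So (2) applies.
\end{proof}

The equality in Theorem~\ref{th:ring} does not extend to projective schemes.

\begin{exm}
An elliptic curve $X$ over an algebraically closed field satisfies $\findim X=1<\findim\Perf(X)$.
\end{exm}
\begin{proof}
We use Atiyah's classification \cite{At1957}. Each indecomposable object $Y$ is a shift of a semistable sheaf and has a real phase $\phi(Y)$, with $\phi(\Si Y)=\phi(Y)+1$. If $\phi(Y')-\phi(Y)\notin\bbZ$, then $\Hom(Y,Y')\neq0$ precisely when $0<\phi(Y')-\phi(Y)<1$.

Suppose that $G\neq0$ and $\amp(G)\le1$, and let $\phi_0$ be the least phase of an indecomposable summand of $G$. Then every summand has phase in $\phi_0+\bbZ$ or in the open interval $(\phi_0,\phi_0+1)$. Among the infinitely many stable objects of phase $\phi_0$, choose $Y$ orthogonal to all shifts of the summands of the first kind. Then $\Hom^*(G,Y)$ is concentrated in degree one, but $Y\notin\thick^1(G)$.
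\end{proof}

\section{A curve without a finitistic generator}

\begin{thm}\label{th:curve}
There is a separated integral noetherian scheme $X$ of dimension one, all of whose local rings are essentially of finite type over a field, such that
\[\findim X=1\qquad\text{and}\qquad\findim\Perf(X)=\infty.\]
\end{thm}

Like Hochster's examples \cite{Ho1973}, the curve has infinitely many singular points. We arrange that the additional cotangent direction at the $n$th one comes from a line bundle of degree $-n$.

Let $\bbP$ be the projective line over $\bbQ$ with coordinate $t$, and let $z_n$ be the point $t=n$ for $n\ge1$. Let $\alpha_n$ be a square root of the $n$th prime number and set
\[L=\bbQ(\alpha_1,\alpha_2,\ldots)=\bigotimes_{n\ge1}\bbQ(\alpha_n),\qquad L_n=\bbQ(\alpha_i\mid i\neq n).\]
We define sheaves of $\OO_\bbP$-algebras
\[\B_n=\OO_\bbP\oplus\alpha_n\OO_\bbP(-nz_n)\subseteq\OO_\bbP\otimes_\bbQ\bbQ(\alpha_n),\qquad
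\B=\bigotimes_{n\ge1}\B_n\subseteq\OO_\bbP\otimes_\bbQ L,\]
and let $X$ be the relative spectrum of $\B$.

The stalk of $\B$ at a point $z$ different from all $z_n$ is $\OO_{\bbP,z}\otimes_\bbQ L$. So the local rings of $X$ above $z$ are local rings of the projective line over $L$. Above $z_n$ there is a single point. With $u=t-n$ and $w=\alpha_nu^n$, its local ring is
\[R=L_n[u]_{(u)}[w]/(w^2-ub),\qquad\text{where } b=\alpha_n^2u^{2n-1}.\]
The fibre over $z_n$ is the Cartier divisor given by
\[\La=R/(u)=\kappa[w]/(w^2),\qquad\text{where }\kappa=L_n.\]
We view $\La$-modules as sheaves on $X$. Let $\omega\colon\kappa\to\Si\kappa$ be the class of the exact sequence $0\to\kappa\xrightarrow{w}\La\to\kappa\to0$. The dependence on $n$ is suppressed in this notation.

\begin{lem}\label{le:noeth}
The scheme $X$ is separated, integral, and noetherian of dimension one.
\end{lem}
\begin{proof}
It is affine over $\bbP$ and hence separated. Over a non-empty affine open $\Spec D\subseteq\bbP$, its coordinate ring $B$ is a subring of $L(t)$ which is integral over $D$. So $X$ is integral of dimension one, and every non-zero ideal of $B$ contains some $0\neq f\in D$. The description of the stalks shows that $B/\fq B$ is artinian for each maximal ideal $\fq$ of $D$. Thus $B/fB$ has finite length, and every ideal of $B$ is finitely generated.
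\end{proof}

The key point is that $\omega$ counts as two ghosts although it has degree one.

\begin{lem}\label{le:two}
Let $G\in\Perf(X)$. For $n\gg0$ the morphism $\omega$ is a composite of two $G$-ghosts in $\bfD_{\mathrm{qc}}(X)$.
\end{lem}
\begin{proof}
The scheme $X$ is the limit of the relative spectra $X_r$ of $\B_1\otimes\cdots\otimes\B_r$. So $G$ is the pullback of a perfect complex $G_r$ on some $X_r$; see \cite[3.20]{TT1990}. Let $\E\in\bfD^{\mathrm b}(\coh\bbP)$ be the direct image of $G_r^\vee\otimes G_r$. It is a finite sum of shifts of line bundles and torsion sheaves. Take $n>r$ larger than the degrees of these line bundles, and such that $z_n$ avoids the supports of these torsion sheaves.

The morphism $\Spec\La\to X_r$ factors through the morphism $\Spec\La\to\Spec\kappa$ given by the inclusion $\kappa\subseteq\La$. Hence the derived restriction of $G$ to $\Spec\La$ is $V\otimes_\kappa\La$, where the graded $\kappa$-vector space $V$ is the pullback of $G_r$. We claim that the restriction homomorphism
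\[\rho\colon\End^*(G)\lto\End^*_\La(V\otimes_\kappa\La)=\End^*_\kappa(V)\oplus\End^*_\kappa(V)w\]
takes values in the first summand.

Set $\C=\bigotimes_{i>r,\,i\neq n}\B_i$, which is a direct sum of line bundles of degree at most zero. By the projection formula, $\rho$ identifies with the map on hypercohomology
\[H^*(\bbP,\E\otimes\C\otimes\B_n)\lto H^*(\bbP,\E\otimes\C\otimes\B_n\otimes^{\mathbf L}k(z_n)).\]
This map respects the decomposition $\B_n=\OO_\bbP\oplus\alpha_n\OO_\bbP(-nz_n)$, which induces the above decomposition of the target. By the choice of $n$, the complex $\E\otimes\C(-nz_n)$ is a direct sum of shifts of line bundles of negative degree and of torsion sheaves supported away from $z_n$. For each such summand, restriction to $z_n$ is zero on cohomology. This proves the claim.

For a $\La$-module $M$ we have a natural isomorphism $\Hom^*(G,M)\cong\Hom^*_\kappa(V,M)$. By the claim, $\End^*(G)$ acts on this through $\End^*_\kappa(V)$. Thus a $\kappa$-linear section of $\La\to\kappa$ induces an $\End^*(G)$-linear section of $\Hom^*(G,\La)\to\Hom^*(G,\kappa)$. It remains to apply Lemma~\ref{le:split}.
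\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curve}]
Lemma~\ref{le:noeth} implies $\findim X=1$, and the local rings have been described above. Let $G\in\Perf(X)$ and choose $n$ as in Lemma~\ref{le:two}. The sheaf $\La$ is a perfect complex on $X$, and we fix $j\ge1$ with $\La\in\hom^j(G)$. Consider the perfect complex
\[Y\colon\quad\La\xrightarrow{w}\La\xrightarrow{w}\cdots\xrightarrow{w}\La\]
placed in degrees $-j,\ldots,0$. It belongs to $\hom^{2j}(G)$. We show that $Y\notin\thick^{2j}(G)$, so $G$ is not a finitistic generator.

The complex $Y$ is a subcomplex of the minimal free resolution of $\kappa$ over $\La$. Hence the composite of the augmentation $Y\to\kappa$ with $\omega^j\colon\kappa\to\Si^j\kappa$ is, up to sign, the morphism $\pi\colon Y\to\Si^j\kappa$ that projects the leftmost term onto $\kappa$. As $\omega^j$ is a composite of $2j$ $G$-ghosts, it suffices to show that $\pi$ is non-zero in $\bfD(R)$.

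For this we truncate the Tate resolution of $\kappa$ over $R$. Let $F$ be the complex of free $R$-modules with basis $e_0,\ldots,e_j,f_1,\ldots,f_{j+1}$, where $e_i$ and $f_i$ have degree $-i$, and with differential
\[\partial e_i=we_{i-1}-bf_{i-1},\qquad\partial f_i=ue_{i-1}-wf_{i-1}\qquad(i\ge1,\ f_0=0).\]
The relation $w^2=ub$ gives $\partial^2=0$. The assignments $e_i\mapsto1$ and $f_i\mapsto0$ define a chain map $F\to Y$. To see that it is a quasi-isomorphism, filter $F$ by the subcomplexes spanned by $e_0,\ldots,e_i,f_1,\ldots,f_{i+1}$. The subquotients $Rf_{i+1}\xrightarrow{u}Re_i$ resolve the terms of $Y$. Finally, $u$, $w$ and $b$ lie in the maximal ideal of $R$, so the complex $\Hom_R(F,\kappa)$ has zero differential. Since $\pi$ sends $e_j$ to $1$, it is non-zero.
\end{proof}

\begin{rem}
Every non-empty affine open subscheme $U$ of this curve satisfies $\findim\Perf(U)=1$ by Theorem~\ref{th:ring}. So the existence of a finitistic generator is not a Zariski local property of noetherian schemes. Also, quasi-excellence in Theorem~\ref{th:scheme} cannot be replaced by excellence of all local rings. In contrast, $\Perf(X)$ has finite finitistic dimension in the sense of \cite{BCMPZ2024}, by Proposition~4.13 of that paper.
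\end{rem}

\end{document}
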